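\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\zb}{{\bar z}}
\newcommand{\wb}{{\bar w}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\bf THE GAUGE EQUIVALENCE OF THE ZAKHAROV AND MYRZAKULOV-IX EQUATIONS
FOR BOUNDED MEASURABLE SPIN FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the elliptic case with spins on the hyperboloid, the gauge equivalence of the Myrzakulov-IX and Zakharov equations is extended to initial spin fields of any size that are merely bounded, measurable and constant outside a disc. The solutions are global and real-analytic for $t\ne0$. They depend continuously on the data, attain them in the sense of $G$-convergence, and obey a decay estimate that is sharp at every amplitude. The defocusing Ishimori equation is included.
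\end{abstract}

Gauge transformations link the Heisenberg chain to the cubic Schr\"odinger equation [1,2], the Ishimori equation to the Davey--Stewartson (DS) equation [3], and the Myrzakulov-IX (M-IX) equation to the Zakharov equation (ZE) [4]. The computation in [4] is local and presupposes a smooth solution. Bejenaru, Ionescu and Kenig [5] used the equivalence to solve the defocusing Ishimori equation globally, for data that are constant outside a compact set and have ten derivatives in $L^2$. Nachman, Regev and Tataru [6] solved the defocusing DS-II equation for all data in $L^2$, which corresponds to finite spin energy. Small data are treated for arbitrary coupling in [7]. As far as we know, the existence theory has always required at least one derivative of the spin field, which excludes a sharp domain wall. In this Letter we construct the solution and the gauge transformation for large data with no derivatives at all.

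Several ideas are borrowed. Astala and P\"aiv\"arinta [8] replaced the Dirac system by a Beltrami equation in order to treat bounded conductivities. Solutions with a quadratic phase were introduced by Bukhgeim [9], and were related to the linear nonelliptic Schr\"odinger equation in [10]. Deriving a Lax pair from a uniqueness theorem is the dressing method [11]. We combine these to build a propagator for the Lax pair, and show that it acts by averaging against a positive Gaussian.

Put $L_1=\alpha\partial_y-(a+1)\partial_x$ and $L_2=\alpha\partial_y-a\partial_x$. The operators attached to the Lax pair of [4] are $M_1=(b+1)L_2^2-bL_1^2$ and $M_2=L_1L_2$. We take the noncompact reduction $r^2=-1$ and the elliptic case $\alpha=i$, with $\Re a=\Re b=-\frac12$ so that both operators are real. In the complex coordinate $z$ for which $\partial_z=L_2$ and $\partial_\zb=-L_1$,
\[
iM_1=\lambda\partial_z^2-\bar\lambda\partial_\zb^2,\qquad \lambda=i(b+1).
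\]
We allow any complex $\lambda\neq0$. The M-IX equation is
\[
iS_t+\tfrac12[S,M_1S]=2i(\lambda u_zS_z+\bar\lambda u_\zb S_\zb),\qquad
u_{z\zb}=\tfrac18\operatorname{tr}(S[S_z,S_\zb]),\tag{1}
\]
and the ZE is
\[
iq_t+M_1q+vq=0,\qquad v_{z\zb}=-2M_1|q|^2.\tag{2}
\]
The constants here are fixed by the Lax pair, and a few differ from those printed in [4]. We write
\[
S=\frac1N\begin{pmatrix}1+|\nu|^2&-2\nu\\2\bar\nu&-1-|\nu|^2\end{pmatrix},\qquad
N=1-|\nu|^2>0,\qquad d=\log\frac{1+|\nu|}{1-|\nu|}.\tag{3}
\]
Thus $d$ is the hyperbolic distance from $S$ to the ground state $\sigma_3$. Equation (1) becomes
\[
\begin{aligned}
\nu_t&=\lambda\Big(\nu_{zz}+\frac{2\bar\nu\nu_z^2}N+2u_z\nu_z\Big)
-\bar\lambda\Big(\nu_{\zb\zb}+\frac{2\bar\nu\nu_\zb^2}N-2u_\zb\nu_\zb\Big),\\
u_{z\zb}&=N^{-2}\big(|\nu_\zb|^2-|\nu_z|^2\big).
\end{aligned}\tag{4}
\]
Both forms are $SU(1,1)$ invariant, so it suffices to compare them at a point where $\nu=0$. Below, $\bar\nu_z$ means $\partial_z\bar\nu$, and similarly for other functions.

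The Lax representations, written for the columns $(\Phi,\bar\Phi)^T$ and $(\psi,\bar\psi)^T$, are
\begin{gather}
\Phi_\zb=\nu\,\overline{\Phi_z},\tag{5a}\\
\Phi_t-\nu\bar\Phi_t=\lambda\big[N\Phi_{zz}+(2Nu_z-\nu\bar\nu_z)\Phi_z\big]-\bar\lambda\nu_\zb\overline{\Phi_z}\tag{5b}
\end{gather}
for the M-IX equation, and
\begin{gather}
\psi_\zb=q\bar\psi,\tag{6a}\\
\psi_t=\lambda(\psi_{zz}+V\psi)+\bar\lambda(q\bar\psi_\zb-q_\zb\bar\psi)\tag{6b}
\end{gather}
for the ZE, where $v=2\Im(\lambda V)$. The gauge transformation has the form
\[
\psi=g_1\Phi+g_2\bar\Phi,\qquad
g=\begin{pmatrix}g_1&g_2\\\bar g_2&\bar g_1\end{pmatrix},\qquad
S=g^{-1}\sigma_3g,\qquad u=\log\det g,\tag{7}
\]
so that $\nu=-g_2/g_1$. We call such a smooth $g$ a \emph{gauge matrix with potential} $q$ if $\det g>0$ and
\[
g_{1\zb}=q\bar g_2,\qquad g_{2\zb}=q\bar g_1.\tag{8}
\]

We use $w$ for the space variable at $t=0$. For $\kappa<1$, let $\cK(\kappa,R)$ be the set of measurable $\nu_0$ with $|\nu_0|\le\kappa$ that vanish outside $D=\{|w|\le R\}$. It carries the topology of convergence in measure. Up to a constant $SU(1,1)$ rotation, every bounded measurable spin field that is constant outside a disc lies in such a class. We call $f\in W^{1,2}_{\rm loc}(\C)$ \emph{admissible} if $f_\wb=\nu_0\overline{f_w}$ and $|f|\le Ce^{C|w|}$ for some $C$.

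\medskip\noindent
{\bf Theorem.} \emph{To every $\nu_0\in\cK(\kappa,R)$ the construction below assigns functions $g,q,V$, real-analytic on $\C\times(\R\setminus\{0\})$, with the following properties.}

(i) \emph{The pair $(q,v)$ solves (2), the pair $(S,u)$ given by (7) solves (1), and (7) maps the solutions of (5) bijectively onto those of (6). For each $t\ne0$ we have $g\to I$ as $z\to\infty$. Among gauge matrices with this limit, $g(\cdot,t)$ is determined by $S(\cdot,t)$ alone, and also by $q(\cdot,t)$ alone.}

(ii) \emph{If $d_0$ is the distance (3) for $\nu_0$, then}
\[
d(z,t)+|u(z,t)|\le\frac1{2\pi|\lambda t|}\int_\C\big(e^{d_0}-1\big)\,dA.\tag{9}
\]
\emph{The function $e^{d_0}-1$ cannot be lowered at any value $d_0>0$.}

(iii) \emph{Every admissible $f$ is the value at $t=0$ of a function $\Phi$ that is continuous on $\C\times\R$ and solves (5) for $t\neq0$. For the given $S$, no element of any class $\cK$ other than $\nu_0$ has this property.}

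(iv) \emph{If $\nu_0^j\to\nu_0$ in $\cK(\kappa,R)$, then the corresponding $g,q,V$ converge with all derivatives, locally uniformly for $t\ne0$. If also admissible $f_j$ converge to $f$ locally uniformly with a common constant $C$, then the extensions $\Phi_j$ converge to $\Phi$ locally uniformly on $\C\times\R$.}

(v) \emph{For smooth $\nu_0$, $S$ is the classical solution of [5]. Hence the solution map is the only continuous extension of the classical one.}
\medskip

Property (iii) is the sense in which the data are attained. Convergence of coefficients in the sense that solutions of the elliptic equation converge is known as $G$-convergence.

The substitution $z=\lambda^{1/2}z'$, with $q$ and $V$ rescaled, reduces everything to $\lambda=1$. Reversing time changes the sign of $\lambda$. In the proof we may therefore assume $\lambda=1$ and $t>0$.

We begin with the algebra of (7). Suppose that $\det g>0$ and that $g_1p+g_2\bar p$ solves (6) for every constant $p\in\C$. Then (8) holds. Together with $W:=e^u=|g_1|^2N$ it gives
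\[
q=-\frac{g_1^2\nu_\zb}{W},\qquad
\frac{g_{1\zb}}{g_1}=\frac{\bar\nu\nu_\zb}N,\qquad
\frac{g_{1z}}{g_1}=u_z+\frac{\bar\nu\nu_z}N,\tag{10}
\]
and also $W_\zb=g_1\bar g_{1\zb}-g_2\bar g_{2\zb}$. Cross-differentiating the last two relations in (10) gives the second equation of (4). From (6b),
\[
\begin{aligned}
g_1^2\nu_t=g_2g_{1t}-g_1g_{2t}&=(g_1^2\nu_z)_z+q_\zb W-qW_\zb\\
&=(g_1^2\nu_z)_z-W^2\big(W^{-2}g_1^2\nu_\zb\big)_\zb .
\end{aligned}
\]
By (10), this is the first equation of (4). For arbitrary $\Phi$ we have $\psi_\zb-q\bar\psi=g_1(\Phi_\zb-\nu\overline{\Phi_z})$. When this vanishes, (6b) reads
\[
g_1\Phi_t+g_2\bar\Phi_t=g_1\Phi_{zz}+g_2\bar\Phi_{zz}+2g_{1z}\Phi_z+2g_{2z}\bar\Phi_z
+q(\bar g_1\bar\Phi_\zb+\bar g_2\Phi_\zb).
\]
Dividing by $g_1$ and using (10) and $\bar\Phi_z=\bar\nu\Phi_z$, we get (5b). So (7) intertwines the two Lax pairs.

For measurable $\nu_0$, formulas (10) have no meaning at $t=0$, and we shall construct $g$ directly at $t>0$. Let $\cC=\partial_\wb^{-1}$ be the Cauchy transform, with kernel $1/(\pi w)$. Let $\cB=\partial_w\cC$ be the Beurling transform, an isometry of $L^2$. We use the following standard facts [12].

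(Q1) If $|\sigma|\le\kappa$ and $\sigma=0$ outside $D$, then $F_\wb=\sigma F_w$ has a unique solution $F\in W^{1,2}_{\rm loc}$ of the form $w+\tau/w+O(w^{-2})$ at infinity. This \emph{principal map} is a quasiconformal homeomorphism, $F_w\ne0$ a.e., and
\[
F_\wb=\sum_{l\ge0}(\sigma\cB)^l\sigma,\qquad F_w=1+\cB F_\wb,\qquad \tau=\frac1\pi\int F_\wb\,dA.
\]
Every solution in $W^{1,2}_{\rm loc}(\C)$ equals $H\circ F$ with $H$ entire. In particular, admissible functions are continuous.

(Q2) We have $F(D)\subset2D$, and $F^{-1}$ is a principal map for the disc $2D$. For fixed $\kappa$ and $R$, the principal maps are compact under uniform convergence on $\C$. They satisfy $|F(U)|\le C|U|^\delta$ for measurable $U\subset2D$, with fixed $C,\delta>0$. Quasiconformal maps are differentiable a.e. and preserve null sets. Composition with them preserves $W^{1,2}_{\rm loc}$ and obeys the chain rule.

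Fix $z$ and $t$, and put
\[
K_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\quad E(w)=K_t(w-z),\quad
\omega=\frac{w-z}{2t},\quad \chi=\frac{\bar E}E,\quad \mu=-\bar\nu_0 .
\]
Given $\gamma\in\C$, we look for $h\in W^{1,2}_{\rm loc}$, modulo constants, such that
\[
h_\wb=\mu\overline{h_w},\qquad h_w/E\to\gamma\quad(w\to\infty).\tag{11}
\]
Write $dh=E(m\,dw+n\,d\wb)$. Since $E'=-\omega E$, this form is closed exactly when $m_\wb=n_w-\omega n$. By Liouville's theorem, (11) is therefore equivalent to
\[
\begin{gathered}
m=\gamma+\cB n-\cC(\omega n),\qquad (I-T)n=\mu\chi\bar\gamma,\\
Tn:=\mu\chi\,\overline{\cB n-\cC(\omega n)},\qquad n\in L^2(D).
\end{gathered}\tag{12}
\]
The real-linear operator $T$ on $L^2(D)$ is the sum of an operator of norm at most $\kappa$ and a compact one. Hence $I-T$ is Fredholm of index zero.

Let $h$ solve (11). Apply (Q1) with $\sigma=\mu\overline{h_w}/h_w$, taking $\sigma=0$ where $h_w=0$. This gives $h=H\circ F$. As $w\to\infty$,
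\[
\frac{H'(F(w))}{E(F(w))}=\frac{m(w)}{F'(w)}\exp\frac{(F-w)(F+w-2z)}{4t}\longrightarrow\gamma e^{\tau/2t}.
\]
So the entire function $H'/E$ is constant:
\[
dh=c\,E(F)\,dF,\qquad c=\gamma e^{\tau/2t}.\tag{13}
\]
In particular $\gamma=0$ forces $dh=0$. Thus $I-T$ is invertible for every $z$ and $t$. The solution $n_\gamma$ of (12) is real-linear in $\gamma$. It is real-analytic in $(z,t)$, because $\chi$ and $\omega$ are analytic with values in $L^\infty(D)$.

Let $\Gamma$ be a piecewise smooth curve that avoids $D$, runs from left to right, and is horizontal near both ends. By (13), $\int_\Gamma dh=c$. For $w'\in D$, an integration by parts gives
\[
\int_\Gamma E(w)\Big[-\frac1{(w-w')^2}-\frac{\omega(w')}{w-w'}\Big]dw
=\int_\Gamma E(w)\frac{\omega(w)-\omega(w')}{w-w'}\,dw=\frac1{2t}.
\]
Inserting (12) in $\int_\Gamma dh$, we find
\[
c=\gamma+\frac1{2\pi t}\int_Dn_\gamma\,dA=:g_1\gamma+\bar g_2\bar\gamma .\tag{14}
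\]
This defines $g$. By (13) the map $\gamma\mapsto c$ is injective. It tends to the identity as $t\to\infty$, since $\tau$ is bounded. Its determinant, which is $\det g$, is therefore positive everywhere. Next write $m=\gamma m^++\bar\gamma m^-$, and define $q$ and $V$ by the Laurent expansions at infinity:
\[
m^+=1+\frac{\beta_+}w+\cdots,\quad m^-=\frac{\beta_-}w+\cdots,\qquad
q=\frac{\bar\beta_-}{2t},\quad V=-\frac{\partial_z\beta_+}t.\tag{15}
\]
By (12) the Laurent coefficients are moments of $n_\gamma$, and the expansions may be differentiated in $z$ and $t$.

We now derive (6). Consider the complex vector space of pairs $(P,\tilde P)\in L^2_{\rm loc}$ for which the forms $P\,dw+\mu\tilde P\,d\wb$ and $\bar\mu P\,dw+\tilde P\,d\wb$ are closed. It does not depend on $(z,t)$. It has the antilinear involution $(P,\tilde P)^*=(\overline{\tilde P},\bar P)$, whose fixed points are the pairs $(h_w,\overline{h_w})$ with $h_\wb=\mu\overline{h_w}$. For the solution of (11) this pair is
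\[
\gamma X+\bar\gamma X^*,\qquad X=(Em^+,\overline{Em^-}).
\]
So $X$, $X^*$ and all their derivatives in $z,\zb,t$ belong to the space.

For a linear combination $Y=(P,\tilde P)$ of these derivatives, define its \emph{symbol} as the pair of polynomial parts at infinity of $P/E$ (in $w$) and $\tilde P/\bar E$ (in $\wb$). The symbol determines $Y$. Indeed, if it vanishes, then $Y+Y^*$ and $i(Y-Y^*)$ come from solutions of (11) with $\gamma=0$, and so are zero. Using $E_z=\omega E$, $E_\zb=0$ and $E_t=E_{zz}=(\omega^2-1/2t)E$, we obtain the symbols
\[
\begin{gathered}
X:(1,0),\qquad X^*:(0,1),\qquad X_\zb:(0,q),\\
X_z:(\omega+\beta_+/2t,\,0),\qquad (X^*)_\zb:(0,\,\bar\omega+\bar\beta_+/2t),\\
X_t-X_{zz}:(V,\ q\bar\omega+\text{a term independent of }w).
\end{gathered}
\]
Consequently, for some smooth $Q(z,t)$,
\[
X_\zb=qX^*,\qquad X_t=X_{zz}+VX+q(X^*)_\zb+QX^*.\tag{16}
\]
Compute $X_{t\zb}$ in both ways, using $(X^*)_z=\bar qX$. The four pairs $X,X^*,X_z,(X^*)_\zb$ are linearly independent, as their symbols show. The coefficients of $(X^*)_\zb$, $X$ and $X^*$ give in turn
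\[
Q=-q_\zb,\qquad V_\zb=-2(|q|^2)_z,\qquad q_t=q_{zz}-q_{\zb\zb}+(V-\bar V)q .
\]
Hence $(q,v)$ solves the ZE (2).

For admissible $f$ put
\[
\psi_f(z,t)=\int_\Gamma\big(fEm^+\,dw+\overline{fEm^-}\,d\wb\big),
\quad\text{so that}\quad \Re(\gamma\psi_f)=\Re\int_\Gamma f\,dh.\tag{17}
\]
This is the value on $X$ of a complex-linear functional that is independent of $(z,t)$ and turns $*$ into complex conjugation. Gaussian decay permits differentiation under the integral. By (16), $\psi_f$ solves (6). For a constant $f=p$, (14) and (17) give $\psi_p=g_1p+g_2\bar p$. The computation that began with (10) therefore applies: $(S,u)$ solves (1), and (7) intertwines (5) and (6).

Next we prove (9). Let $\gamma\ne0$ and $J=|F_w|$, so that $|F_\wb|=|\nu_0|J$. Since $\cB$ is an isometry, $\int(J-1)^2\le\int|\nu_0|^2J^2$. Hence
\[
\pi|\tau|\le\int\Big(|\nu_0|J+\frac{|\nu_0|^2J^2-(J-1)^2}2\Big)dA
\le\int\frac{|\nu_0|\,dA}{1-|\nu_0|}=\frac12\int(e^{d_0}-1)\,dA,
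\]
because the quadratic in $J$ is largest at $J=1/(1-|\nu_0|)$. The singular values of the map $\gamma\mapsto c$ are $|g_1|\pm|g_2|=e^{(u\pm d)/2}$. By (13), each equals $e^{\Re\tau/2t}$ for some $\gamma$. Thus $d+|u|\le\sup_\gamma|\tau|/t$, which is (9). Sharpness is shown in c) below.

The limits $t\to0$ and $z\to\infty$ both follow from one statement. Let $\nu_0^j\to\nu_0$ in $\cK(\kappa,R)$, let $\gamma_j\ne0$, and let $F_j$ be the map in (13) for $\nu_0^j,\gamma_j,z_j,t_j$. We claim that
\[
\Lambda_j:=\frac{1+|z_j|}{t_j}\to\infty\quad\Longrightarrow\quad \sup_{w\in\C}|F_j(w)-w|\to0.\tag{18}
\]
The argument adapts the one given for linear phases in [8]. By (11) and (13), $F_\wb=(\bar c/c)\mu\,\chi(F)\overline{F_w}$. So the inverse $Z=F^{-1}$ solves the complex-linear equation
\[
Z_{\bar\zeta}=-(\bar c/c)\,\mu(Z(\zeta))\,\chi(\zeta)\,Z_\zeta .
\]
Thus $Z_j$ is the principal map with coefficient
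\[
\sigma_j=b_je^{i\Lambda_j\varphi_j},\qquad b_j=\theta_j\,\mu_j\circ Z_j,\qquad
\varphi_j=\frac{\Im(\zeta^2/2-z_j\zeta)}{1+|z_j|},
\]
where the $\theta_j$ are constants of modulus one. It suffices to prove (18) along a subsequence of any given subsequence. We may therefore assume that $\theta_j$ converges, that $Z_j$ converges uniformly, and that $\varphi_j$ tends to a polynomial $\varphi$. This polynomial is harmonic, nonconstant and of degree at most two, so $\nabla\varphi$ has at most one zero.

The sequence $b_j$ converges in measure. To see this, approximate $\mu$ in measure by a continuous $\tilde\mu$ supported in $2D$. By the area bound in (Q2), $(\mu_j-\tilde\mu)\circ Z_j$ is small in measure for all large $j$, while $\tilde\mu\circ Z_j$ converges uniformly. The $b_j$ are bounded and supported in $2D$, so they also converge in $L^2$.

For every $p\in L^2$ and every integer $l\ge1$ we have, in $L^2$,
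\[
e^{il\Lambda_j\varphi_j}p\rightharpoonup0,\qquad
\cB\big(e^{il\Lambda_j\varphi_j}p\big)-e^{il\Lambda_j\varphi_j}\frac{\varphi_\zeta}{\varphi_{\bar\zeta}}\,p\to0.\tag{19}
\]
By density it is enough to take $p\in C_c^\infty$ supported where $\nabla\varphi\neq0$. Then $y_j=e^{il\Lambda_j\varphi_j}p/(il\Lambda_j\varphi_{j\bar\zeta})$ tends to zero, and $y_{j\bar\zeta}=e^{il\Lambda_j\varphi_j}p+o(1)$. Together with $\cB y_{j\bar\zeta}=y_{j\zeta}$, this gives (19).

By (19) and induction on $l$,
\[
(\sigma_j\cB)^{l-1}\sigma_j=e^{il\Lambda_j\varphi_j}p_l+o(1),
\]
with $p_l\in L^2$ independent of $j$. So each term of the series for $Z_{j\bar\zeta}$ in (Q1) tends weakly to zero. The $l$-th term has norm at most $C\kappa^l$, and hence $Z_{j\bar\zeta}\rightharpoonup0$. The limit of $Z_j$ is then an entire principal map, that is, the identity. This proves (18).

For fixed $t$ and $z\to\infty$, (18) gives $\tau\to0$, and so $g\to I$ by (13). Let $\tilde g$ be another gauge matrix tending to $I$. If it has the same $S$, then $\tilde g_1/g_1$ is entire by (10), so $\tilde g=g$. If it has the same $q$, write $\tilde g_1p+\tilde g_2\bar p=g_1\Phi+g_2\bar\Phi$. Then $\Phi$ solves (5a), where $\sup|\nu|<1$, and $\Phi\to p$ at infinity. A bounded quasiregular function on $\C$ is constant [12], so again $\tilde g=g$. This completes (i).

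We turn to the initial condition. For admissible $f$, define $\Phi$ by $\psi_f=g_1\Phi+g_2\bar\Phi$. It solves (5), and $\Re(c\Phi)=\Re(\gamma\psi_f)$ by (14). The choice $\mu=-\bar\nu_0$ gives
\[
df\wedge dh=-2\Re\big(\nu_0\overline{f_w}h_w\big)\,dw\wedge d\wb ,
\]
which is purely imaginary. In the variable $\zeta=F(w)$, the form $\Re(f\,dh)$ becomes $\Re\big(cf(Z(\zeta))E(\zeta)\,d\zeta\big)$. This form is continuous, and by (Q2) it is closed in the sense of distributions. It therefore has a $C^1$ primitive. It also has Gaussian decay in horizontal strips, so we can move the contour $F(\Gamma)$ to the line $z+\R$. It follows that $\psi_f$ does not depend on $\Gamma$, and that for every $c\ne0$
\[
\Re\big(c\,\Phi(z,t)\big)=\int_\R\Re\big(c\,f(Z(z+x))\big)\,K_t(x)\,dx.\tag{20}
\]
Here $Z$ depends on $c,z,t$. By (18) it tends to the identity as $t\to0$, uniformly in all the other variables. The kernel $K_t$ is a probability density concentrating at zero. Taking $c=1$ and $c=i$, we see that $\Phi(\cdot,t)\to f$ locally uniformly.

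To show that this property singles out $\nu_0$, let $f^c=cw+\cC y$, where $y\in L^2$ solves the contraction equation $y=\nu_0\overline{(c+\cB y)}$. These functions are admissible and real-linear in $c$. By (Q1) they are homeomorphisms for $c\ne0$. A theorem of Alessandrini--Nesi and Astala--J\"a\"askel\"ainen [13] states that two homeomorphic $W^{1,2}_{\rm loc}(\C)$ solutions $f,\tilde f$ of a uniformly elliptic real-linear Beltrami equation, independent over $\R$ modulo constants, satisfy $\Im(f_w\overline{\tilde f_w})\ne0$ a.e. Hence the map $c\mapsto f^c_w(w)$ is onto $\C$ for a.e. $w$.

Suppose that $\nu_0'$ also has the property in (iii), and let $f'$ be one of its homeomorphic admissible functions. Each $f^c-f'$ is a locally uniform limit of smooth solutions of (5a), whose Jacobians $N|\Phi_z|^2$ are nonnegative. By stability of the winding number, $f^c-f'$ cannot have a negative Jacobian at a point of differentiability. At almost every $w$, the functions $f^1,f^i,f'$ are differentiable and we can choose $c$ with $f^c_w=f'_w\ne0$. The Jacobian there is $-|\nu_0-\nu_0'|^2|f'_w|^2$. Thus $\nu_0'=\nu_0$ a.e., and (iii) is proved.

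For (iv), let $\nu_0^j\to\nu_0$ and $(z_j,t_j)\to(z,t)$ with $t>0$. Suppose $(I-T_j)n_j\to y$ in $L^2(D)$. We claim that $n_j\to(I-T)^{-1}y$. If $n_j$ is bounded, then the compact term $\mu_j\chi_j\overline{\cC(\omega_jn_j)}$ converges in norm along a subsequence. The operators $n\mapsto\mu_j\chi_j\overline{\cB n}$ converge strongly and have norm at most $\kappa$. By the Neumann series, $n_j$ converges along that subsequence, and the limit must be $(I-T)^{-1}y$. If $n_j$ were unbounded, the same argument applied to $n_j/\|n_j\|$ would give a unit vector in the kernel of $I-T$, which is impossible. The claim follows.

Each derivative of $n_\gamma$ in $(z,t)$ solves an equation with the same operator $I-T$, whose right side involves only lower derivatives. By induction all these derivatives converge, locally uniformly in $(z,t)$. So do those of $g,q,V$, by (14) and (15). The convergence of $\Phi_j$ follows from (17) away from $t=0$. Along sequences $t_j\to0$ it follows from (18) and (20). This proves (iv).

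We finish with three particular cases, which contain the remaining parts of the theorem.

a) Let $\lambda=2i$ and $z=x_1+ix_2$, and put ${\bf s}=N^{-1}(1+|\nu|^2,2\Re\nu,2\Im\nu)$ and $\phi=2u$. Then (4) is the defocusing Ishimori system of [5],
\[
\begin{gathered}
{\bf s}_t={\bf s}\wedge({\bf s}_{x_1x_1}-{\bf s}_{x_2x_2})+\phi_{x_2}{\bf s}_{x_1}+\phi_{x_1}{\bf s}_{x_2},\\
\Delta\phi=-2\det({\bf s},{\bf s}_{x_1},{\bf s}_{x_2}),
\end{gathered}
\]
where $\wedge$ is the Lorentzian vector product. The function $2q$ solves the DS-II equation as normalized in [6,15]. Every other $\lambda$ is obtained from this one by a rotation and a dilation. Theorem 1.1 of [5] gives uniqueness of bounded solutions with gradient in $H^9$ and the corresponding regularity in time. These are the classical solutions meant in (v).

b) Let $\nu_0\in C_c^\infty$, and take $\lambda=1$ again. Put
\[
g_1^0=\exp\cC\Big(\frac{\bar\nu_0\,\partial_\wb\nu_0}{1-|\nu_0|^2}\Big),\qquad g_2^0=-\nu_0g_1^0 .
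\]
This is a gauge matrix tending to $I$. Its potential $q_0\in C_c^\infty$ is given by (10).

We use the inverse scattering theory of defocusing DS-II for Schwartz data [14,15], in the following form. There is a solution $q^\circ$ of (2) with $q^\circ(0)=q_0$, smooth in $t\in\R$ with values in the Schwartz class. For $k=k_1+ik_2$ and $c\in\C$, equation (6a) with potential $q^\circ$ has a unique solution $\psi^\circ(z,t;k,c)$ such that $e^{-kz-k^2t}\psi^\circ\to c$ as $z\to\infty$. This solution is smooth, and $e^{-kz-k^2t}\psi^\circ$ is bounded in $(z,k)$ for each $t$. For a Schwartz function $s(k)$ independent of $t$,
\[
\begin{gathered}
\partial_{k_1}\psi^\circ(k,c)+\partial_{k_2}\psi^\circ(k,ic)=2\psi^\circ(k,s(k)\bar c),\\
e^{-kz-k^2t}\psi^\circ(k,c)\to c\quad(k\to\infty).
\end{gathered}\tag{21}
\]
This is the $\bar\partial_k$ problem written in real form. For fixed $(z,t)$ it has only one solution that is real-linear in $c$.

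Define $f=f(w;k,c)$ by $\psi^\circ(w,0;k,c)=g_1^0f+g_2^0\bar f$. It is admissible. Outside $D$, the function $e^{-kw}f$ is holomorphic and bounded uniformly in $k$, so it equals $c+O(1/w)$ uniformly. The map $f\mapsto\psi_f$ is real-linear and independent of $k$. Hence $\psi_f$ satisfies the differential equation in (21).

To check the limit in (21), put $w_k=z+2kt$. For fixed $(z,t)$ and $|w|\ge2R$,
\[
f\,dh=e^{kz+k^2t}K_t(w-w_k)\big(c\gamma+O(1/w)\big)\,dw .
\]
Take for $\Gamma$ the horizontal line through $w_k$, with its chord in $2D$, if there is one, replaced by an arc of $|w|=2R$. On the arc, $K_t(w-w_k)\to0$ as $k\to\infty$. On the rest of $\Gamma$ it is a Gaussian density whose centre tends to infinity. By (17), $\psi_f=e^{kz+k^2t}(c+o(1))$. Therefore $\psi_f=\psi^\circ$.

At $k=0$ we have $f=c$, and so $g_1c+g_2\bar c=\psi^\circ(z,t;0,c)$. The same holds for $t<0$. Thus $q=q^\circ$, and $g$ extends smoothly through $t=0$ with value $g^0$. From $g_1=1+\cC(q\bar g_2)$ and $g_2=\cC(q\bar g_1)$, the gradients of $\nu$ and $u$ are smooth in $t$ with values in every Sobolev space $H^m$. By (4), so is $\nu_t$. Hence $S$ is the classical solution with data $\nu_0$. Mollification approximates any element of $\cK(\kappa,R)$ by smooth elements of $\cK(\kappa,R+1)$, and (v) follows.

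c) Let $\nu_0=\kappa$ inside the ellipse $\mathcal E$ with semiaxes $1+\rho$ and $1-\rho$ along the real and imaginary axes, where $0\le\rho<1$, and let $\nu_0=0$ outside. This is a sharp domain wall, and its energy is infinite. Inside $\mathcal E$ we have $\cC1_{\mathcal E}=\wb-\rho w$, and so $\cB1_{\mathcal E}=-\rho$.

Fix $z$ and let $t\to\infty$. Then $\chi\to1$ and $\omega\to0$ uniformly on $\mathcal E$. The solution of (12) with $\gamma=1$ therefore tends to $-\kappa(1-\kappa\rho)^{-1}1_{\mathcal E}$. By (14),
\[
d+|u|\ge2\big|\log|c|\big|=\frac{\kappa|\mathcal E|}{\pi t(1-\kappa\rho)}\,(1+o(1)).
\]
The right side of (9) equals $\kappa|\mathcal E|/(\pi t(1-\kappa))$. For every $\kappa\in(0,1)$, the limiting ratio $(1-\kappa)/(1-\kappa\rho)$ tends to one as $\rho\to1$. This completes (ii) and the proof of the theorem.

To sum up, the elliptic noncompact M-IX equation and the ZE are globally gauge equivalent for all bounded measurable spin data that are constant outside a disc. Both solutions are read off from the single linear equation (12). For such data, the initial condition holds in the sense of (iii), and uniqueness is that of the continuous extension in (v). We have not proved that $S(\cdot,t)$ converges to the data in $L^2_{\rm loc}$. The argument does not cover spins on the sphere or the case $\alpha^2=1$.

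\end{document}
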